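\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\newtheorem{quest}{Question}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Polytopes with Few Vertices and Few Facets:\\ Counting Faces and Bounding Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the face lattice of a convex polytope with its vertex-facet incidence matrix. We show that computing the $f$-vector from the incidence matrix is $\#P$-hard, which settles a problem of Kaibel and Pfetsch. Computing the volume is also $\#P$-hard when both the vertices and the facets are given. Using a comparison principle for vertex figures, we prove that, for fixed $d$, a $d$-polytope with at most $N$ vertices and at most $N$ facets has $O(N^{0.394(d+1)})$ complete flags. The Upper Bound Theorem gives the exponent $\lfloor d/2\rfloor$. We show that for $d\geqslant2$ such polytopes attain this exponent exactly when $d=2,3,5$. The best known lower bound has the exponent $\lfloor (d+1)/3\rfloor$, and we do not close the remaining gap.
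\end{abstract}

\section{Introduction}
The incidences between the vertices and the facets of a convex polytope determine its face lattice, but the lattice can be much larger than the incidence matrix. This leads to two problems.

The first problem concerns variable dimension. \emph{Can the $f$-vector be computed from the incidence matrix in polynomial time?} This is Problem~15 in the list of V.~Kaibel and M.~Pfetsch \cite{KP}, where it is recorded as open. The hardness of counting vertices \cite{D,L} does not answer it, because here all vertices are part of the input.

The second problem concerns fixed dimension. \emph{How many faces can a $d$-polytope with $N$ vertices and $N$ facets have?} It arises in the analysis of convex hull algorithms by D.~Avis, D.~Bremner and R.~Seidel \cite{ABS}. It is stated in J.~Erickson's collection of open problems \cite{E}, where the case $d=4$ is attributed to Kalai, Perles and Stanley. The Upper Bound Theorem \cite{M} gives $O(N^{\lfloor d/2\rfloor})$, and for $d\geqslant6$ we know of no earlier improvement.

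We use the language of V.~M.~Buchstaber and N.~Erokhovets \cite{BE}. They regard polytopes as elements of a ring on which face operators act. The generating function of the flag numbers is then a ring homomorphism, and it is characterized by the way it transforms under these operators.

We build polytopes with few vertices and few facets whose $f$-polynomials are partition functions of graphs. This solves the first problem: the computation is $\#P$-hard.

For the second problem we construct a function $\Theta$ on polytopes that grows by at most a polylogarithmic factor when a polytope is replaced by the sum of its vertex figures. It follows that a $d$-polytope with at most $N$ vertices and at most $N$ facets has at most
$$
C_d\,(\ln N)^{d(d+1)/4}\,N^{\alpha_d},\qquad
\alpha_d=(d+1)\left(1-\Bigl(\frac{d}{d+1}\Bigr)^{d/2}\right)<0.3935\,(d+1),
$$
complete flags. This lowers the exponent by a constant factor. It is only a partial solution of the second problem, since the known examples have about $N^{d/3}$ flags.

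The material is arranged as follows.

Section 2 recalls what we need about the ring of polytopes and states the comparison principle.

In Section 3 we attach a polytope to a nonnegative matrix and find its faces.

In Section 4 the hardness of the $f$-vector and of the volume is proved.

Section 5 collects the properties of weight hierarchies of vector configurations.

Section 6 contains a weighted form of the Upper Bound Theorem, in which a vertex counts for more when many facets pass through it.

In Section 7 we define $\Theta$ and prove the bound on flags, for arbitrary numbers of vertices and facets.

Section 8 compares the bound with earlier results and states what remains open.

\section{The Ring of Polytopes}
For the basic facts on convex polytopes see \cite{Z}.

\begin{defin}[\cite{BE}]
The \emph{ring of polytopes} $\mathcal P$ is the free abelian group on the combinatorial types of nonempty convex polytopes, with the direct product as multiplication. For a polytope $P$ put
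$$
f(P;t)=\sum_{F}t^{\dim F},\qquad \delta P=\sum_{v}P/v .
$$
Here $F$ runs over the nonempty faces of $P$, including $P$ itself, $v$ runs over the vertices, and $P/v$ is the vertex figure. For the point we set $\delta(\pt)=0$.
\end{defin}

The nonempty faces of $P\times Q$ are the products of nonempty faces, so $f\colon\mathcal P\to\mathbb Z[t]$ is a ring homomorphism. The operator $\delta$ is the facet operator of \cite{BE} conjugated by polarity.

Let $\fl(P)$ be the number of \emph{complete flags} $F^0\subset F^1\subset\dots\subset F^d=P$, where $\dim F^i=i$. It is one of the coefficients of the generalized $f$-polynomial of \cite{BE}, and it is determined by
$$
\fl(\pt)=1,\qquad \fl(P)=\fl(\delta P)\quad(\dim P\geqslant1).
$$
Every face lies in a complete flag, so $P$ has at most $(d+1)\fl(P)$ nonempty faces.

The next statement is a one-sided version of this characterization. The function in it may depend on the realization of a polytope.

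\begin{prop}\label{comp}
Let $\mathcal K$ be a class of polytopes closed under taking vertex figures, and let $c_1,c_2,\dots$ be positive numbers. Suppose that $\Theta\colon\mathcal K\to\mathbb R$ satisfies $\Theta(\pt)\geqslant1$ and
$$
\sum_v\Theta(P/v)\leqslant c_k\,\Theta(P)\qquad\text{for all }P\in\mathcal K\text{ of dimension }k\geqslant1 .
$$
Then $\fl(P)\leqslant c_1\cdots c_d\,\Theta(P)$ for every $d$-polytope $P\in\mathcal K$.
\end{prop}
\begin{proof}
By induction, $\fl(P)=\sum_v\fl(P/v)\leqslant c_1\cdots c_{d-1}\sum_v\Theta(P/v)$.
\end{proof}

\section{Polytopes $P(c,Q)$}
Let $c=(c_{ai})_{a\in A,\,i\in I}$ be a nonnegative matrix with at least one row and at least two nonzero entries in every row. Put $\ell_a(x)=\sum_ic_{ai}x_i$. For $S\subseteq I$ let $A(S)$ be the set of rows that have a nonzero entry in some column of $S$.

\begin{defin}
For a $k$-dimensional polytope $Q\subset\mathbb R^k$, $k\geqslant1$, set
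$$
P(c,Q)=\Bigl\{(x,y)\in\mathbb R^I\times(\mathbb R^k)^A:\ x_i\geqslant0,\ \sum_ix_i=1,\ y_a\in\ell_a(x)Q\Bigr\}.
$$
\end{defin}

This is a special case of the classical Cayley construction. The fibre over the $i$-th vertex of the simplex is a product of $|A(\{i\})|$ dilates of $Q$.

\begin{prop}\label{faces}
The nonempty faces of $P(c,Q)$ correspond bijectively to the collections $(S,(G_a)_{a\in A(S)})$, where $\varnothing\ne S\subseteq I$ and each $G_a$ is a nonempty face of $Q$. The face has dimension $|S|-1+\sum_a\dim G_a$. In particular,
\begin{equation}\label{part}
f(P(c,Q);t)=\sum_{\varnothing\ne S\subseteq I}t^{|S|-1}f\bigl(Q^{|A(S)|};t\bigr)
=\sum_{\varnothing\ne S\subseteq I}t^{|S|-1}f(Q;t)^{|A(S)|}.
\end{equation}
\end{prop}
\begin{proof}
Let $g_j(z)\leqslant h_j$, with $g_j$ linear, be the facet inequalities of $Q$. Since $Q$ is bounded, the system $g_j(z)\leqslant0$ has only the zero solution. Hence in the hyperplane $\sum x_i=1$ the set $P(c,Q)$ is defined by
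\begin{equation}\label{ineq}
x_i\geqslant0,\qquad g_j(y_a)\leqslant h_j\ell_a(x).
\end{equation}
For a point $(x,y)$ let $S$ be the support of $x$. If $a\notin A(S)$, then $y_a=0$ and all inequalities of the row $a$ are tight. If $a\in A(S)$, let $G_a$ be the face of $Q$ that contains $y_a/\ell_a(x)$ in its relative interior.

The collection $(S,(G_a))$ and the set of tight inequalities determine each other, and every collection occurs. So the points with a given collection form the relative interior of one face. The coordinates $x$ and $y_a/\ell_a(x)$ identify this set with the product of an open $(|S|-1)$-simplex and the relative interiors of the $G_a$.
\end{proof}

\begin{cor}\label{size}
The polytope $P(c,Q)$ has dimension $|I|-1+k|A|$ and $\sum_if_0(Q)^{|A(\{i\})|}$ vertices, where $f_0$ is the number of vertices. Its facets are given by the inequalities \eqref{ineq}, none of which is redundant.
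\end{cor}
\begin{proof}
For a vertex we have $S=\{i\}$, and all $G_a$ are vertices of $Q$. Since $A(I\setminus\{i\})=A$, a face of codimension one arises either by removing one element from $S=I$, or by replacing one $G_a=Q$ by a facet.
\end{proof}

The vertices are explicit: $x=e_i$ and $y_a=c_{ai}q_a$, with $q_a$ a vertex of $Q$. Suppose that every column of $c$ has a bounded number of nonzero entries. Then the vertices, the facets and the incidence matrix of $P(c,Q)$ can be written down in polynomial time from $c$ and the vertices and facets of $Q$.

\section{Complexity of the $f$-vector and of the Volume}
We use three known results. Hardness is understood with respect to polynomial-time Turing reductions.

\begin{thm*}\leavevmode
\begin{enumerate}
\item Counting independent sets in graphs of maximum degree $3$ is $\#P$-complete \cite{G}.
\item Unless $NP=RP$, there is no fully polynomial randomized approximation scheme for the number of independent sets in graphs of maximum degree $6$ \cite{Sly}.
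\item Counting perfect matchings in bipartite graphs is $\#P$-complete \cite{V}.
\end{enumerate}
\end{thm*}

\begin{thm}\label{hard}
Computing the number of faces of a polytope from its vertex-facet incidence matrix is $\#P$-hard, and hence so is computing the $f$-vector. This holds even for $0/1$-polytopes given together with their vertices and facet inequalities. Unless $NP=RP$, the number of faces has no fully polynomial randomized approximation scheme.
\end{thm}
\begin{proof}
Let $G=(V,E)$ be a graph of maximum degree at most $6$ with $E\ne\varnothing$. Let $c$ be its incidence matrix, with rows $E$ and columns $V$. Let $\Delta^k$ be the convex hull of $0,e_1,\dots,e_k$, and put $P=P(c,\Delta^k)$.

By Corollary \ref{size}, $P$ is a $0/1$-polytope with at most $(k+1)^6|V|$ vertices and with $|V|+(k+1)|E|$ facets. Put $q=f(\Delta^k;1)=2^{k+1}-1$. By \eqref{part} the number of nonempty faces of $P$ is
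$$
f(P;1)=\sum_{\varnothing\ne S\subseteq V}q^{|A(S)|}.
$$
We have $A(S)=E$ if and only if $V\setminus S$ is independent. Every other summand is at most $q^{|E|-1}$. If $i(G)$ is the number of independent sets, then
$$
i(G)\leqslant q^{-|E|}f(P;1)<i(G)+2^{|V|-k}.
$$
For $k=|V|$ the integer part of the middle term is $i(G)$. This proves the hardness. For $k=|V|+\lceil\log_2(1/\varepsilon)\rceil$ the middle term lies between $i(G)$ and $(1+\varepsilon)i(G)$. This proves the last assertion.
\end{proof}

\begin{rem}
The number of faces of a given dimension is a function in $\#P$. Indeed, the incidence matrix shows whether a set of vertices is an intersection of facets. The facets of a face are its maximal proper intersections with facets of $P$, so its dimension is found by descending along one chain. The analogous hardness result for simplicial complexes given by their facets is due to B.~Roune and E.~S\'aenz-de-Cabez\'on \cite{RS}.
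\end{rem}

The volume is $\#P$-hard for polytopes given by vertices alone or by inequalities alone \cite{DF}. Algorithms that use both descriptions are studied in \cite{BEF}. To our knowledge, the complexity of that case has been open. In the proof below we use the familiar device of writing a number of matchings as the expectation of a product of centred random variables.

\begin{thm}\label{volume}
Computing the volume of a lattice polytope is $\#P$-hard, even if both its vertices and its facet inequalities are given.
\end{thm}
\begin{proof}
Let $G=(V,E)$ be a bipartite graph without isolated vertices, and let $s$ be a positive integer. Take $A=V$, $I=E\sqcup V$ and
$$
\ell_a(x)=\sum_{e\ni a}x_e+s\deg(a)\,x_a .
$$
The polytope $P_s=P(c,[0,1])$ has $4|E|+2|V|$ vertices, $|E|+3|V|$ facets, and dimension $D=|I|+|A|-1$. We place it in $\mathbb R^D$ by deleting one of the coordinates $x_i$.

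Its volume is the integral of $\prod_a\ell_a(x)$ over the standard simplex. By Dirichlet's formula, a monomial $\prod x_i^{r_i}$ of degree $|A|$ has integral $\prod r_i!/D!$. Let $\xi_i$, $i\in I$, be independent exponential random variables with mean $1$. Then $\mathbb E\,\xi_i^r=r!$, so
$$
D!\vol(P_s)=J(s):=\mathbb E\prod_{a\in V}\Bigl(\sum_{e\ni a}\xi_e+s\deg(a)\,\xi_a\Bigr).
$$
The function $J$ is a polynomial in $s$ of degree at most $|V|$. Hence the volumes of $P_1,\dots,P_{|V|+1}$ give $J(-1)$ by interpolation.

Each $\xi_a$ occurs in only one factor and can be replaced by its mean. Therefore
$$
J(-1)=\mathbb E\prod_{a\in V}\sum_{e\ni a}(\xi_e-1).
$$
A term of the expansion is a choice of one edge at each vertex. We have $\mathbb E(\xi_e-1)=0$ and $\mathbb E(\xi_e-1)^2=1$. So the term contributes $1$ if every chosen edge is chosen at both its ends, and $0$ otherwise. Thus $J(-1)$ is the number of perfect matchings of $G$.
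\end{proof}

\section{Weight Hierarchies}
We now turn to fixed dimension. Let $X$ be a finite set of nonzero vectors spanning an $n$-dimensional real space $L$. Let $w$ be a positive function on $X$, and write $w(Y)=\sum_{x\in Y}w(x)$.

\begin{defin}
The \emph{weight hierarchy} of $(X,w)$ consists of the numbers
$$
m_i(X,w)=\min\{w(X\setminus W):\ W\subset L\text{ is a subspace},\ \dim W=i-1\},\qquad 1\leqslant i\leqslant n .
$$
Put $b(X,w)=\sum w(x_1)\cdots w(x_n)$, where the sum is over all ordered bases of $L$ contained in $X$. For $w\equiv1$ we write $m_i(X)$ and $b(X)$.
\end{defin}

Clearly $m_1\geqslant\dots\geqslant m_n>0$. For $w\equiv1$ these are the generalized Hamming weights of V.~Wei \cite{W}, listed in decreasing order.

\begin{prop}\label{hier}
Let $m_i=m_i(X,w)$.
\begin{enumerate}
\item There is a complete flag of subspaces $0=W_0\subset W_1\subset\dots\subset W_n=L$ such that $w(X\setminus W_{i-1})\leqslant n\,m_i$ for all $i$.
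\item $m_1\cdots m_n\leqslant b(X,w)\leqslant n!\,n^n\,m_1\cdots m_n$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $U_{i-1}$ be a subspace on which the minimum $m_i$ is attained. Start with $W_n=L$. Given $W_i$, let $W_{i-1}$ be a hyperplane of $W_i$ containing $W_i\cap U_{i-1}$. Then
$$
w(X\setminus W_{i-1})\leqslant m_i+w(X\setminus W_i)\leqslant m_i+\dots+m_n\leqslant n\,m_i .
$$

2. Choose the vectors of a basis one after another. The vectors outside the span of the first $i-1$ have total weight at least $m_i$. This gives the lower bound.

A basis has at most $i-1$ elements in $W_{i-1}$, so it can be ordered in such a way that $x_i\notin W_{i-1}$ for all $i$. Together with part 1 this gives the upper bound.
\end{proof}

\section{The Square Root Inequality}
Let $P\subset\mathbb R^k$ be a $k$-dimensional polytope, $k\geqslant1$, and let $L$ be the $(k+1)$-dimensional space of affine functions on $\mathbb R^k$. For each facet choose a nonzero function in $L$ that vanishes on it and is nonnegative on $P$. These functions form a set $X=X(P)$ spanning $L$. For the point we put $X(\pt)=\{1\}$.

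For a vertex $v$ let $L_v\subset L$ be the hyperplane of functions vanishing at $v$, and let $X_v=X\cap L_v$. The set $X_v$ spans $L_v$. Restriction to a hyperplane section of the tangent cone at $v$ identifies the pair $(L_v,X_v)$ with the corresponding pair for $P/v$.

The Upper Bound Theorem says, roughly, that the number of vertices is at most the square root of the number of $k$-tuples of facets. We need a form of it in which degenerate vertices count for more. The proof combines R.~Seidel's splitting of the facets at a vertex into two sets \cite{S} with random sampling in the manner of K.~Clarkson and P.~Shor \cite{CS}.

\begin{thm}\label{root}
Let $P$ have at most $M$ facets, and let $w$ be a positive function on $X$ with $w(X)=1$. Then
$$
\sum_v\sqrt{b(X_v,w)}\leqslant e\,k!\,k^{k/2}\,(1+\ln M)^{k/2}.
$$
\end{thm}
\begin{proof}
Given a linear order on $X$, let $K(v)$ be the greedy basis of $X_v$. It consists of the elements of $X_v$ that are not linear combinations of earlier elements of $X_v$.

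\begin{lemma}\label{half}
For every linear order on $X$ and all numbers $u_x\geqslant0$,
$$
\sum_v\prod_{x\in K(v)}\sqrt{u_x}\leqslant\prod_{x\in X}(1+u_x).
$$
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_r$ be the elements of $X$ in the given order. Put $\tilde x_j=x_j+\varepsilon^{r+1-j}$, where $\varepsilon>0$ is small, and let $\tilde P$ be the set where all $\tilde x_j\geqslant0$. Let $\tilde v$ be the unique point at which $\tilde x=0$ for all $x\in K(v)$. As $\varepsilon\to0$ it tends to $v$, so the points $\tilde v$ are distinct.

We claim that $\tilde v\in\tilde P$. If $x_j\notin X_v$, then $\tilde x_j(\tilde v)>0$ by continuity. If $x_j\in X_v\setminus K(v)$, then $x_j=\sum\lambda_ix_i$ with $x_i\in K(v)$ and $i<j$. Hence
$$
\tilde x_j(\tilde v)=\varepsilon^{r+1-j}-\sum\lambda_i\varepsilon^{r+1-i}>0 .
$$

Choose a generic linear function $h$. For each $v$ we have
$$
h-h(\tilde v)=\sum_{x\in K(v)}h_{v,x}\,\tilde x
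$$
with all $h_{v,x}\ne0$. The signs of the coefficients split $K(v)$ into two sets $K^+(v)$ and $K^-(v)$. On the set $\{z\in\tilde P:\ \tilde x(z)=0\text{ for all }x\in K^+(v)\}$ the function $h$ has its unique maximum at $\tilde v$. So the map $v\mapsto K^+(v)$ is injective. In the same way, using minima, the map $v\mapsto K^-(v)$ is injective.

Write $u^S=\prod_{x\in S}u_x$. Then
$$
\sum_v\sqrt{u^{K(v)}}\leqslant\frac12\sum_v\bigl(u^{K^+(v)}+u^{K^-(v)}\bigr)\leqslant\sum_{S\subseteq X}u^S=\prod_{x\in X}(1+u_x).\qedhere
$$
\end{proof}

Draw an infinite sequence of independent elements of $X$ with distribution $w$. Let $t(x)$ be the time when $x$ first appears; it is almost surely finite. Order $X$ by these times. They are distinct positive integers, so $\sum_x1/t(x)\leqslant H:=1+\ln M$. Lemma \ref{half} with $u_x=1/(Ht(x))$ gives
\begin{equation}\label{times}
\sum_v\prod_{x\in K(v)}t(x)^{-1/2}\leqslant e\,H^{k/2}.
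\end{equation}

Fix $v$ and put $\rho_j=m_j(X_v,w)$. Let $t_1<\dots<t_k$ be the times of the elements of $K(v)$, and let $t_0=0$. After time $t_{j-1}$ we wait for an element of $X_v$ outside a subspace of dimension $j-1$. Conditionally on the past, each draw succeeds with probability at least $\rho_j$. Therefore
$$
\mathbb E\,t_j\leqslant\frac1{\rho_1}+\dots+\frac1{\rho_j}\leqslant\frac j{\rho_j}.
$$
The function $(t_1\cdots t_k)^{-1/2}$ is convex on the positive orthant. By Jensen's inequality and Proposition \ref{hier},
$$
\mathbb E\,(t_1\cdots t_k)^{-1/2}\geqslant\Bigl(\frac{\rho_1\cdots\rho_k}{k!}\Bigr)^{1/2}\geqslant\frac{\sqrt{b(X_v,w)}}{k!\,k^{k/2}} .
$$
It remains to take expectations in \eqref{times}.
\end{proof}

\section{The Majorant $\Theta$}
Fix $d\geqslant1$ and $N,M\geqslant2$. Let $\mathcal K$ be the class of polytopes of dimension at most $d$ with at most $N$ vertices and at most $M$ facets. It is closed under taking vertex figures. We write $C_d$ for constants that depend only on $d$.

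\begin{defin}
Put $g=1+1/d$, and for $s\geqslant0$ and $m\geqslant1$ let
$$
\varphi(s)=1-g^{-ds/2},\qquad \theta(m)=N^{\varphi(\log_Nm)}.
$$
For a $k$-dimensional polytope $P\in\mathcal K$ set
$$
\Theta(P)=\prod_{i=1}^{k+1}\theta\bigl(m_i(X(P))\bigr).
$$
\end{defin}

We have $\Theta(\pt)=1$. Since $0<\varphi'\leqslant\frac d2\ln g\leqslant\frac12$, the function $\theta$ is increasing and
\begin{equation}\label{lip}
\theta(\lambda m)\leqslant\sqrt\lambda\,\theta(m)\qquad\text{for }\lambda\geqslant1 .
\end{equation}

When we pass to a vertex figure, one factor of $\Theta$ disappears and some of the others decrease. The function $\varphi$ is chosen so that these two effects together compensate for the number of vertices.

\begin{prop}\label{step}
For every $P\in\mathcal K$ of dimension $k\geqslant1$,
$$
\sum_v\Theta(P/v)\leqslant C_d\,(1+\ln M)^{k/2}\,\Theta(P).
$$
\end{prop}
\begin{proof}
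We begin with the required property of $\varphi$.

\begin{lemma}\label{num}
Let $\beta\geqslant0$. Let $\sigma_i,\tau_i$, $1\leqslant i\leqslant k$, be nonnegative numbers such that for each $i$ either $\tau_i=\sigma_i$ or $\tau_i\leqslant\sigma_i\leqslant\beta$. Put $a=\frac12\sum(\sigma_i-\tau_i)$. Then
$$
\varphi(\beta)+\sum_{i=1}^k\bigl(\varphi(\sigma_i)-\varphi(\tau_i)\bigr)\geqslant\min\{1,a\}.
$$
\end{lemma}
\begin{proof}
Put $y=g^{-d\beta/2}$ and $r_i=\sigma_i-\tau_i$, and let $r_i=0$ for $k<i\leqslant d$. Since $0\leqslant r_i\leqslant\beta$, we have $a\leqslant d\beta/2$, that is, $y\leqslant g^{-a}$. In both cases of the hypothesis
$$
\varphi(\sigma_i)-\varphi(\tau_i)=g^{-d\sigma_i/2}\bigl(g^{dr_i/2}-1\bigr)\geqslant y\bigl(g^{dr_i/2}-1\bigr).
$$
The mean of the $d$ numbers $dr_i/2$ is $a$. By convexity, the left side of the required inequality is at least
$$
1-y+dy(g^a-1)=1-y\,(d+1-dg^a).
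$$
If $a\geqslant1$, then $dg^a\geqslant d+1$, and this expression is at least $1$. If $a\leqslant1$, then $y\leqslant g^{-a}$ shows that it is at least $(d+1)(1-g^{-a})$. This function of $a$ is concave and takes the values $0$ and $1$ at $a=0$ and $a=1$. So it is at least $a$.
\end{proof}

Let $n=k+1$, $X=X(P)$ and $m_i=m_i(X)$. By Proposition \ref{hier} there is a flag $W_0\subset\dots\subset W_n=L$ with $|X\setminus W_{i-1}|\leqslant nm_i$. Put
$$
w(x)=\frac1{Zm_i}\qquad\text{for }x\in X\cap(W_i\setminus W_{i-1}),
$$
where $Z$ is chosen so that $w(X)=1$. Then $Z\leqslant n^2$.

\emph{The hierarchy of a vertex figure.} Fix a vertex $v$, and let $p$ be the least index with $W_p\not\subset L_v$. Let $m'_1\geqslant\dots\geqslant m'_k$ be the sequence $m_1,\dots,m_n$ with the term $m_p$ deleted, and put $\mu_i=m_i(X_v)$. Thus
$$
\Theta(P)=\theta(m_p)\prod_{i=1}^k\theta(m'_i),\qquad\Theta(P/v)=\prod_{i=1}^k\theta(\mu_i).
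$$
The subspaces $W'_i=W_i$ for $i<p$ and $W'_i=W_{i+1}\cap L_v$ for $i\geqslant p$ form a complete flag in $L_v$. Note that $W_p\cap L_v=W_{p-1}$. Hence $|X_v\setminus W'_{i-1}|\leqslant nm'_i$, and the elements of $X_v$ in $W'_i\setminus W'_{i-1}$ have weight $1/(Zm'_i)$.

We claim that
\begin{equation}\label{inter}
\mu_i\leqslant nm'_i,\qquad m'_i\leqslant\mu_i+nm_p\qquad(1\leqslant i\leqslant k).
\end{equation}
The first inequality follows by taking the subspace $W'_{i-1}$ in the definition of $\mu_i$. For the second, take a subspace on which $\mu_i$ is attained. It gives $m_i\leqslant\mu_i+|X\setminus X_v|$. Now use $m'_i\leqslant m_i$ and $X\setminus X_v\subseteq X\setminus W_{p-1}$.

\emph{Counting the vertices.} Put $R(v)=\prod_{i=1}^k\mu_i/m'_i$. Every basis of $L_v$ in $X_v$ can be ordered so that its $i$-th element lies outside $W'_{i-1}$, and that element has weight at least $1/(n^2m'_i)$. By Proposition \ref{hier},
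$$
b(X_v,w)\geqslant\frac{b(X_v)}{n^{2k}m'_1\cdots m'_k}\geqslant\frac{R(v)}{n^{2k}} .
$$
The weight $w$ does not depend on $v$, so Theorem \ref{root} gives
\begin{equation}\label{sumR}
\sum_v\sqrt{R(v)}\leqslant C_d\,(1+\ln M)^{k/2}.
\end{equation}

\emph{The estimate for one vertex.} Put $\nu_i=\mu_i$ if $\mu_i<m'_i/2$, and $\nu_i=m'_i$ otherwise. By \eqref{inter} we always have $\nu_i/2\leqslant\mu_i\leqslant n\nu_i$, and in the first case $m'_i\leqslant2nm_p$. So Lemma \ref{num} applies to
$$
\beta=\log_N(2nm_p),\qquad\sigma_i=\log_Nm'_i,\qquad\tau_i=\log_N\nu_i .
$$
It yields
$$
\prod_{i=1}^k\theta(\nu_i)\leqslant N^{-\min\{1,a\}}\,\theta(2nm_p)\prod_{i=1}^k\theta(m'_i),
\qquad N^{-a}=\prod_{i=1}^k\sqrt{\frac{\nu_i}{m'_i}}\leqslant2^{k/2}\sqrt{R(v)} .
$$
By \eqref{lip}, $\theta(\mu_i)\leqslant\sqrt n\,\theta(\nu_i)$ and $\theta(2nm_p)\leqslant\sqrt{2n}\,\theta(m_p)$. Therefore
$$
\Theta(P/v)\leqslant C_d\Bigl(\frac1N+\sqrt{R(v)}\Bigr)\Theta(P).
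$$
Summing over the at most $N$ vertices and using \eqref{sumR}, we obtain the proposition.
\end{proof}

\begin{thm}\label{main}
Let $P$ be a $d$-polytope with at most $N$ vertices and at most $M=N^b$ facets, where $d\geqslant1$ and $N,M\geqslant2$. Then
$$
\fl(P)\leqslant C_d\,(\ln M)^{d(d+1)/4}\,N^{\alpha_d(b)},\qquad
\alpha_d(b)=(d+1)\left(1-\Bigl(\frac d{d+1}\Bigr)^{bd/2}\right).
$$
The same bound holds for the number of faces. By polarity, the roles of the vertices and the facets can be exchanged.
\end{thm}
\begin{proof}
Propositions \ref{comp} and \ref{step} give $\fl(P)\leqslant C_d(\ln M)^{d(d+1)/4}\,\Theta(P)$. All $m_i(X(P))$ are at most $M$, so $\Theta(P)\leqslant\theta(M)^{d+1}=N^{(d+1)\varphi(b)}$.
\end{proof}

\begin{example}
Let $d=2r$, and let $P$ be the product of $r$ polygons with $m$ sides each. Then $N=m^r$ and $M=rm$, so $b\to2/d$ as $m\to\infty$. The number of flags has order $N$, and $\alpha_d(2/d)=1$. So for even $d$ the exponent is exact at $b=2/d$.
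\end{example}

\section{Problem of the Size of the Face Lattice}
Let $F_d(N)$ be the largest number of faces of a $d$-polytope with at most $N$ vertices and at most $N$ facets.

Avis, Bremner and Seidel \cite{ABS} used products of cyclic polytopes to show that a face lattice can be much larger than the lists of vertices and facets. The best lower bound we know is
$$
F_d(N)=\Omega\bigl(N^{\lfloor(d+1)/3\rfloor}\bigr).
$$
It comes from a known example, which to our knowledge is due to Seidel. Take the join of $r=\lfloor(d+1)/3\rfloor$ polygons with $m$ sides each and of $d+1-3r$ points. It has $rm+d+1-3r$ vertices and as many facets. Its face lattice is the product of the face lattices of the factors, so it has at least $(2m+2)^r$ elements.

For $d=4$ one has $F_4(N)=O(N^{4/3})$ by a theorem of Edelsbrunner and Sharir; see \cite{E,EKZ}. Whether $F_4(N)=O(N)$ is the fatness problem of \cite{EKZ}, and our bound adds nothing in that dimension. In every dimension $d\geqslant6$ it improves on the Upper Bound Theorem.

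\begin{cor}
Let $d\geqslant2$ be fixed and $\alpha_d=\alpha_d(1)$. Then
$$
F_d(N)\leqslant N^{\alpha_d+o(1)},\qquad\text{and in particular}\qquad F_d(N)=O\bigl(N^{0.394(d+1)}\bigr).
$$
The function $F_d(N)$ has order $N^{\lfloor d/2\rfloor}$ if and only if $d\in\{2,3,5\}$.
\end{cor}
\begin{proof}
The first assertion is Theorem \ref{main} with $M=N$. Since $(1+1/d)^d<e$, we have
$$
\alpha_d<(1-e^{-1/2})(d+1)<0.3935\,(d+1).
$$
The right side is less than $\lfloor d/2\rfloor$ for $d=4$, $d=6$ and all $d\geqslant8$. For $d=7$ the inequality $\alpha_7<3$ is equivalent to $(7/8)^7>(5/8)^2$, that is, to $823543>819200$. For $d=2,3,5$ we have $\lfloor(d+1)/3\rfloor=\lfloor d/2\rfloor$, so the joins above attain the order given by the Upper Bound Theorem.
\end{proof}

The exponents in small dimensions are as follows, with $\alpha_d$ rounded up.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
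$d$&6&7&8&9&10&11\\
\hline
joins of polygons&2&2&3&3&3&4\\
$\alpha_d$&2.60&2.99&3.39&3.78&4.17&4.57\\
Upper Bound Theorem&3&3&4&4&5&5\\
\hline
\end{tabular}
\end{center}

For large $d$ the true exponent therefore lies between about $d/3$ and $(1-e^{-1/2})\,d$. We have not been able to determine it.

\begin{quest}
Is $F_d(N)\leqslant N^{(d+1)/3+o(1)}$ for every fixed $d$?
\end{quest}

\end{document}
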